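# Classifying Dependency Quantified Boolean Formulas Using Quantifier Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependency quantified Boolean formulas (DQBFs) extend quantified Boolean formulas (QBFs) by explicit dependency sets, which raises the complexity from PSPACE to NEXP. Quantifier localization can remove part of this difficulty, but only isolated classes of DQBFs are known to be as easy as QBFs. In this paper, we classify all finite constraint languages for DQBF. A language fixes the pattern of dependency sets, the relations imposed on existential variables, and the supports of the purely universal subformulas. We prove that every language is in the polynomial hierarchy, PSPACE-complete, EXP-complete, or NEXP-complete, and that the case can be determined in polynomial time. Unless PSPACE = EXP, this tells exactly which languages have a polynomial-time translation into QBF. Moreover, we prove that every non-prenex quantifier prefix either can be localized to a first-order one or is NEXP-complete, which completes a classification left open by Barbero. Finally, we show that DQBFs in conjunctive normal form are NEXP-complete with three existential variables, where six were needed before.

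## 1. Introduction

QBFs describe games with perfect information. Problems such as the verification of partial designs [1] and the synthesis of safe controllers [2] involve components that see only part of their environment. They are naturally written as DQBFs, in which each existential variable has its own dependency set. The price is that satisfiability becomes NEXP-complete [3].

Encodings of applications have a regular structure, and this structure can lower the complexity. As an example, let $a,b$ be vectors of universal variables and consider the prefix

$$\forall a\,\forall b\;\exists y_1(a)\dots\exists y_m(a)\;\exists z_1(b)\dots\exists z_m(b).$$

Let the matrix consist of constraints $g(a,b)\lor\neg y_i\lor z_j$ and $g(a,b)\lor\neg z_j\lor y_i$. Each $g$ is an arbitrary circuit, and constants may replace variables. This problem is PSPACE-complete. Admitting also $g(a)\lor\neg y_i\lor\neg y_j\lor y_k$ makes it EXP-complete, and adding $g(a)\lor y_i\lor y_j$ as well makes it NEXP-complete. But if every $g(a,b)$ has the form $g'(a)\lor g''(b)$, the quantifiers can be localized, and all three problems fall into the polynomial hierarchy (PH).

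Ge-Ernst, Scholl, Síč, and Wimmer [4] defined non-prenex DQBFs, proved rules for quantifier localization, and showed that these rules help in practice. Their work leads to a basic question: which structures allow a DQBF to be turned into a QBF?

So far, answers exist for particular classes. Formulas in conjunctive normal form (CNF) with pairwise equal or disjoint dependency sets are in PSPACE [5]. DQBF is PSPACE-complete with two existential variables and NEXP-complete with three [6]. Cheng et al. [7] treat further restrictions and prove NEXP-completeness for CNFs with six existential variables. In effectively propositional logic, the Horn and Krom fragments were classified by Plaisted [8], and Chew et al. [9] recently found a QBF-like PSPACE fragment. Schaefer's theorem [10] covers all Boolean relations, but has no dependency sets.

On the logical side, Blass and Gurevich [11] and Sevenster [12] determined which prenex prefixes with Henkin or independence-friendly (IF) quantifiers are first-order and which express NP-complete problems. Barbero [13] obtained a partial classification of non-prenex prefixes and left the full dichotomy open.

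In this paper, we answer the question for all finite constraint languages. We assign to each language a *rank* between 0 and 3. The four ranks correspond to membership in PH and to completeness for PSPACE, EXP, and NEXP. The upper bounds come from one procedure that localizes and eliminates quantifiers. The lower bounds show that it reaches the right class for every language. The procedure is uniform in the language, so it also yields a PSPACE subclass of DQBF that can be recognized in polynomial time. We then classify all non-prenex prefixes, including those of regular IF logic, and lower the bound of [7] from six variables to three.

Several ingredients have predecessors. Separating independent parts of a constraint and splitting on a common universal variable correspond to rules in [4] and to fork extension [14]. The algorithm in [9] alternates between two such steps. Our implication graph is modeled on those used for q-Horn formulas [15] and resolution paths [16]. The main new idea is the notion of a *mobile* component of this graph, which separates the easy languages from the hard ones.

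Section 2 contains preliminaries. Section 3 states the classification and proves the lower bounds, and Section 4 gives the algorithms. Sections 5 and 6 treat non-prenex formulas and CNFs, and Section 7 concludes.

## 2. Preliminaries

A closed prenex DQBF has the form $\forall x_1\dots\forall x_n\,\exists y_1(D_{y_1})\dots\exists y_m(D_{y_m}):\varphi$ with $D_{y_i}\subseteq\{x_1,\dots,x_n\}$. Unless we specify CNF, the matrix $\varphi$ is a Boolean circuit. A *solution* assigns to each $y_i$ a Skolem function of $D_{y_i}$ such that $\varphi$ becomes a tautology. Hardness refers to polynomial-time many-one reductions.

A Boolean relation is the conjunction of its prime implicates. It is *bijunctive*, *Horn*, or *dual Horn* if it is a conjunction of clauses with at most two literals, at most one positive literal, or at most one negative literal, respectively. It is *affine* if it is the solution set of a linear system over GF(2). If a relation is closed under coordinatewise $\lor$, each of its prime implicates has at most one negative literal.

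**Theorem 1 (Schaefer [10]).** *Suppose that a set of Boolean relations contains a non-bijunctive, a non-affine, a non-Horn, and a non-dual-Horn relation. Then every Boolean relation can be defined from it using conjunction, existential quantification, and constants.*

We also use the following facts.

- Directed reachability, 2-SAT, and linear systems over GF(2) of size $N$ can be decided in space $O(\log^2N)$ [17, 18].
- 3-SAT is NEXP-complete if the clauses are described by a circuit [17].
- Given a CNF and two satisfying assignments, it is PSPACE-complete to decide whether single-bit flips connect them through satisfying assignments [19].

## 3. Constraint Languages for DQBF

### 3.1. Syntax and Semantics

**Definition 1 (Language).** A *language* $\mathcal L$ consists of a finite set $X$ of *blocks*, a finite set of *classes* $c$ with dependency sets $D_c\subseteq X$, and a finite set of *shapes*. A shape has *slots* $1,\dots,k$ with classes $c_1,\dots,c_k$, a relation $R\subseteq\{0,1\}^k$, and a family $\mathcal S$ of subsets of $X$, its *supports*. We require $D_{c_1},\dots,D_{c_k}\in\mathcal S$.

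**Definition 2 ($\mathcal L$-formula).** In an $\mathcal L$-formula, each block is a vector of $n$ universal variables, where $n$ is part of the input. Each class $c$ has any number of existential variables, which depend on the blocks in $D_c$. The matrix is a conjunction of any number of *constraints*

$$\bigvee_{S\in\mathcal S}g_S\ \lor\ R(t_1,\dots,t_k),$$

each of some shape of $\mathcal L$. The *guard* $g_S$ is an arbitrary circuit over the blocks in $S$, and $t_i$ is a variable of class $c_i$ or a constant. $\mathrm{SAT}(\mathcal L)$ is the satisfiability problem for $\mathcal L$-formulas.

An assignment to the blocks is *active* for a constraint if it falsifies all its guards. The *relation of a constraint* is $R$ with the constants plugged in.

### 3.2. The Rank of a Language

In the following definitions, $P\subseteq X$ should be thought of as a set of blocks whose values have been fixed.

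**Definition 3 (Parts and minors).** For a shape with supports $\mathcal S$, join two blocks of $\bigcup\mathcal S\setminus P$ if they lie in a common support. The connected components are the *$P$-parts* of the shape. Slot $i$ *lies in* the part $Z$ if $\emptyset\ne D_{c_i}\setminus P\subseteq Z$.

A *$P$-minor* is obtained from the relation of the shape as follows. Choose a $P$-part $Z$. Fix all slots that do not lie in $Z$, and possibly further slots, to constants. Then project onto some of the remaining slots, in any order.

The *literals* of a class $c$ are $c$ and $\neg c$, both with dependency set $D_c$. A *$P$-minor on* $(\ell_1,\dots,\ell_k)$ is a $P$-minor whose coordinates have the classes of these literals, with coordinate $i$ complemented if $\ell_i$ is negative.

**Definition 4 (Implication graph).** The vertices of $G_P$ are the literals $\ell$ with $D_\ell\not\subseteq P$. There is an edge $\ell\to\ell'$ if some $P$-minor on $(\ell,\ell')$ contains $00$ and $11$, but not $10$. Let $K$ be a strongly connected component of $G_P$, a *component* for short. A *$K$-minor* is a $P$-minor on literals from $K$. We say that

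- $K$ is *mobile* if $\bigcap_{\ell\in K}D_\ell\subseteq P$;
- $K$ is *self-dual* if $K=\neg K$;
- $K$ *branches* if some $K$-minor contains $000,010,100,111$, but not $110$.

**Definition 5 (Rank).** A mobile component $K$ has rank 3 if it is self-dual, some $K$-minor is not bijunctive, and some $K$-minor is not affine. Otherwise it has rank 2 if it branches, and rank 1 if it does not. The *rank* of $\mathcal L$ is the largest rank of a mobile component of any $G_P$, and 0 if there is none.

Our main result is the following.

**Theorem 2 (Classification).** *For every language $\mathcal L$, the problem $\mathrm{SAT}(\mathcal L)$ is*

- *in PH if $\mathcal L$ has rank 0,*
- *PSPACE-complete if $\mathcal L$ has rank 1,*
- *EXP-complete if $\mathcal L$ has rank 2,*
- *NEXP-complete if $\mathcal L$ has rank 3.*

Unless PSPACE = EXP, it follows that $\mathcal L$-formulas can be translated into equisatisfiable QBFs in polynomial time if and only if the rank is at most 1.

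**Example 1.** The introductory example has classes $y,z$ with $D_y=\{a\}$ and $D_z=\{b\}$. The first two shapes give the edges $y\to z\to y$ in $G_\emptyset$. The component $\{y,z\}$ is mobile and has rank 1. The third shape makes it branch and adds the edge $y\to\neg y$. The fourth adds $\neg y\to y$, so the component becomes self-dual and has rank 3. Without the support $\{a,b\}$, the two classes never lie in the same part, and the rank is 0.

**Lemma 1.**

1. *We have $\ell\to\ell'$ if and only if $\neg\ell'\to\neg\ell$. Hence $\neg K$ is a component whenever $K$ is.*
2. *If a prime implicate of a $P$-minor contains $\neg\ell$ and $\ell'$ in two different coordinates, then $\ell\to\ell'$.*
3. *If $P\subseteq P'$, every $P'$-minor is a $P$-minor.*
4. *The rank does not increase if we delete a block from all dependency sets and supports, or if we discard classes by fixing their slots to constants.*

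*Proof.* Item 1 is immediate. For item 2, falsify the other literals of the implicate and project onto the two coordinates. The result excludes $10$, and it contains $00$ and $11$ by primality. For item 3, every $P'$-part is contained in a $P$-part.

After deleting $x$, the $P$-minors are the former $(P\cup\{x\})$-minors. Discarding classes creates no new minors. A mobile component of the smaller language is then contained in a mobile component of the larger one, whose rank is at least as high. ∎

### 3.3. Lower Bounds

We reduce from an auxiliary problem. A *cube system* over a set $\Gamma$ of relations has unknown functions $z_1,\dots,z_m:\{0,1\}^n\to\{0,1\}$ and conditions of two kinds.

- A *local condition* requires $T(z_{i_1}(v),\dots,z_{i_k}(v))$ for all $v$ with $g(v)=1$. Here $T\in\Gamma$, $g$ is a circuit, and arguments may be constants.
- A *shift* requires $z_i(v)=z_j(\pi(v))$ for all $v$. Here $\pi$ is a permutation of $\{0,1\}^n$, given by circuits for $\pi$ and $\pi^{-1}$.

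**Lemma 2.** *Solvability of cube systems is PSPACE-hard over equality, EXP-hard over the relation $p\land q\Rightarrow r$, and NEXP-hard over the clauses of length three.*

*Proof.* Let $F$ be a CNF with satisfying assignments $s,t$. Require $z(s)=1$ and $z(t)=0$. Use shifts to define $z_i(v)=z(v\oplus e_i)$, and require $z(v)=z_i(v)$ whenever $v$ and $v\oplus e_i$ both satisfy $F$. This system is solvable if and only if $s$ and $t$ are not connected.

For the other cases, let $v$ address a cell in the Cook–Levin tableau of an exponential-time machine, and take one function for each tableau symbol. Cyclic shifts of rows and columns give access to neighboring cells. The circuits $g$ describe the input row and the borders. The usual window conditions are clauses of constant length, which auxiliary functions reduce to length three. For a deterministic machine Horn clauses suffice: the initial symbols hold, three adjacent symbols imply the symbol below them, and no rejecting symbol holds. ∎

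Now fix a mobile component $K$ of $G_P$ and a literal $\ell\in K$. Call a relation *available* if it is defined by an existentially quantified conjunction of $P$-minors. In such a definition, variables must have the classes of the coordinates they fill, and constants are allowed. The free variables have the class of $\ell$ and are read through $\ell$, that is, complemented if $\ell$ is negative.

**Lemma 3.** *Equality is available. If $K$ branches, $p\land q\Rightarrow r$ is available. If $K$ has rank 3, every Boolean relation is available.*

*Proof.* Composing the minors along a nonempty walk from $\ell$ to $\ell'\in K$ gives a relation that contains $00$ and $11$, but not $10$. Together with a walk back, this defines equality between $\ell$ and $\ell'$. Such walks exist also for $\ell'=\ell$, since a mobile component has at least two literals. Hence equality and all $K$-minors are available.

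Let $M$ witness that $K$ branches. If $011\in M$, then $M(h,1,r)$ defines $h\Rightarrow r$. Otherwise $M(r,h,h)$ does. Then $\exists h:M(p,q,h)\land(h\Rightarrow r)$ defines $p\land q\Rightarrow r$.

If $K$ has rank 3, equality between $\ell$ and $\neg\ell$ makes disequality available. This relation is neither Horn nor dual Horn, so Theorem 1 applies. ∎

The next lemma explains the word "mobile": along a walk through $K$, the values of the blocks outside $P$ can be changed a few at a time.

**Lemma 4.** *For every finite set $\Gamma$ of available relations, solvability of cube systems over $\Gamma$ reduces to $\mathrm{SAT}(\mathcal L)$.*

*Proof.* A *frame* $f$ assigns to each block $x\notin P$ a permutation $f_x$ of $\{0,1\}^n$, given by circuits for it and its inverse. Let $u_f(v)$ give the value $f_x(v)$ to each block $x\notin P$, and the value $0^n$ to the blocks in $P$.

We first show how to require a $P$-minor $M$ at $u_f(v)$ for all $v$ with $g(v)=1$. Take the shape and the part $Z$ that produce $M$. Put the desired arguments into the slots of $M$, the prescribed constants into the fixed slots, and fresh variables into the projected slots.

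If a support $S$ meets $Z$, let $g_S$ be false exactly when the blocks in $S$ agree with $u_f(v)$ for some $v$ with $g(v)=1$. This is a small circuit, because any block in $S\cap Z$ determines $v$. Let all other guards be constantly false. As $Z$ is connected, an assignment is active exactly when it agrees with a single such $u_f(v)$ on all supports that meet $Z$. Every variable in the constraint depends on a block of $Z$, so different $v$ address different entries of its Skolem function. The fresh variables can therefore be chosen separately for each $v$, and the constraint expresses what we wanted.

Represent each $z_i$ by a variable of the class of $\ell$. We let $z_i(v)$ be its value at $u_{\mathrm{id}}(v)$, read through $\ell$. A local condition is expressed by requiring the minors in the definition of $T$ in the identity frame, with fresh auxiliary variables.

For a shift $z_i(v)=z_j(\pi(v))$, take a closed walk $\ell=\ell_0\to\ell_1\to\dots\to\ell_r=\ell$ that visits all of $K$. For $1\le h\le r$, define the frame $f^h$ by

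$$f^h_x=\begin{cases}\pi&\text{if }x\notin D_{\ell_k}\text{ for some }k<h,\\ \mathrm{id}&\text{otherwise.}\end{cases}$$

Let $y_0$ and $y_r$ be the variables for $z_i$ and $z_j$. For $0<h<r$, let $y_h$ be a fresh variable of the class of $\ell_h$. Require the minor of the $h$-th edge on $(y_{h-1},y_h)$ in the frame $f^h$, for all $v$.

The frames $f^h$ and $f^{h+1}$ agree on $D_{\ell_h}\setminus P$, so consecutive edges use the same entry of $y_h$. The frame $f^1$ is the identity on $D_\ell\setminus P$. Since $K$ is mobile, $f^r$ is $\pi$ on every block outside $P$. Thus the chain forbids $(z_i(v),z_j(\pi(v)))=(1,0)$ and permits $(0,0)$ and $(1,1)$. A second chain, built with $\pi^{-1}$ from $z_j$ to $z_i$, forbids $(0,1)$. Together they express the shift. ∎

Lemmas 2–4 prove all lower bounds in Theorem 2.

## 4. Taking Advantage of Small Rank

Membership in NEXP holds for all DQBFs. For the other upper bounds, we localize quantifiers and then eliminate one component of $G_\emptyset$ at a time.

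### 4.1. Quantifier Localization

Call a formula *localized* if no variable has an empty dependency set, and every constraint has a nonempty relation and at least one variable, with all its variables in the same $\emptyset$-part. The relation of such a constraint is a $\emptyset$-minor.

**Lemma 5 (Separating parts).** *An $\mathcal L$-formula is satisfiable if and only if there is a choice of polynomially many bits for which certain constraints have no active assignment and a certain localized $\mathcal L$-formula is satisfiable. These constraints and this formula can be computed from the choice in polynomial time, and they reuse the given guards.*

*Proof.* Choose values for the variables with empty dependency set. A constraint whose relation is now empty holds exactly if it has no active assignment. Any other constraint without variables can be dropped.

Consider a remaining constraint with relation $R$, and group its variable slots by the parts $Z_1,\dots,Z_m$ in which they lie. Given Skolem functions, let $A_i$ be the set of value tuples that group $i$ takes on active assignments. No guard and no Skolem function in the constraint reads two parts. Hence the slots together take exactly the tuples in $A_1\times\dots\times A_m$.

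The constraint therefore holds if and only if $A_i\subseteq U_i$ for all $i$, for some inclusion-maximal box $U_1\times\dots\times U_m\subseteq R$ with nonempty factors. Choose this box. By maximality, $U_i$ is the intersection of the relations obtained from $R$ by fixing every other group $j$ to a tuple in $U_j$. So $A_i\subseteq U_i$ is a conjunction of constraints with the same shape and guards whose variables all lie in $Z_i$. ∎

**Lemma 6 (Splitting on a block).** *If all existential variables depend on the block $x$, a formula is satisfiable if and only if it is satisfiable for every fixed value of $x$.*

*Proof.* Different values of $x$ address disjoint entries of all Skolem functions. ∎

### 4.2. Eliminating Variables

Let $\psi$ be localized, and let $K$ be a *sink* of $G_\emptyset$, that is, a component that no edge leaves. The *$K$-slots* and *$K$-variables* are those whose class has a literal in $K$.

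**Lemma 7 (Self-dual sinks).** *If $K$ is self-dual, then $\psi$ is equivalent to the conjunction of two $\mathcal L$-formulas, of which $\psi_K$ has only $K$-variables and the other has none.*

*Proof.* By Lemma 1(2), no prime implicate of a relation $R$ of $\psi$ contains both a $K$-slot and another slot. So $R$ is the product of its projections onto these two groups. Each factor arises by fixing the other group to its values in some tuple of $R$. ∎

If $K$ is not self-dual, it is disjoint from $\neg K$. After complementing some classes, which does not change the rank, we may assume that $K$ consists of positive literals. In this case let $\psi_K$ arise from $\psi$ by projecting every relation onto its $K$-slots and keeping all guards. A *unit constraint* requires one entry of one Skolem function to be 1.

**Lemma 8 (Monotone sinks).** *Let the sink $K$ consist of positive literals.*

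1. *If $\psi_K$ is unsatisfiable, so is $\psi$. Otherwise $\psi_K$ has a pointwise greatest solution $\sigma$, and $\psi$ is satisfiable if and only if it is satisfiable with $\sigma$ substituted for the $K$-variables.*
2. *The formula $\psi_K$, with or without unit constraints, belongs to a language $\mathcal L'$ that depends only on $\mathcal L$ and $K$ and has rank at most that of $\mathcal L$.*
3. *All relations of $\psi_K$ are dual Horn. If $\neg K$ does not branch, each of their prime implicates that has a negative literal has length at most two.*

*Proof.* Let $R$ be a $\emptyset$-minor and $R'$ its projection onto the $K$-slots. Write tuples of $R$ as $(u,t)$, where $u$ belongs to the $K$-slots. We claim

$$(u,t)\in R\ \text{ and }\ w\in R'\quad\Longrightarrow\quad(u\lor w,\,t)\in R.\tag{1}$$

A prime implicate of $R$ without a negative literal on a $K$-slot stays true when $u$ is increased. If it has such a literal, then by Lemma 1(2) all its other literals are positive literals on $K$-slots, as $K$ is a sink. It is then a dual Horn clause satisfied by $u$ and by $w$, and hence by $u\lor w$. This proves (1). In particular, $R'$ is closed under $\lor$.

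*Item 1.* Every solution of $\psi$ restricts to a solution of $\psi_K$. The solutions of $\psi_K$ are closed under $\lor$, so there is a greatest one if there is any. By (1), raising the $K$-variables to $\sigma$ preserves every solution of $\psi$.

*Item 2.* Let $\mathcal L'$ have the classes of $K$ and the unary shapes for unit constraints. For every relation $R$ that a localized $\mathcal L$-constraint can have, it also has a shape with relation $R'$ and the same supports.

All minors of $\mathcal L'$ are closed under $\lor$, so no edge leads from a positive to a negative literal. Each component of $\mathcal L'$ therefore consists of literals of one sign and is not self-dual. A minor that witnesses an edge inside a component, or its branching, contains both constant tuples. It suffices to show that such a $P$-minor $M'$ is also a $P$-minor of $\mathcal L$. Then every mobile component of $\mathcal L'$ lies in a mobile component of $\mathcal L$, which branches if the smaller one does.

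Let $M'$ come from $R'$. Choose $(u,t)\in R$ such that $u$ has the prescribed constants in the fixed slots and is zero in the coordinates of $M'$. Let $M$ come from $R$ by the same operations, after fixing the slots outside $K$ to $t$. Then $M$ is a $P$-minor of $\mathcal L$, and $M\subseteq M'$. If $w\in R'$ witnesses a tuple of $M'$, then by (1) the tuple $(u\lor w,t)$ witnesses the same tuple of $M$. So $M=M'$.

*Item 3.* The first claim follows from closure under $\lor$. Suppose that $R'$ has a prime implicate $p\lor q\lor\neg r\lor\cdots$. Falsify its other literals and project onto $(p,q,r)$. The result excludes $001$. By primality it contains $101$, $011$, and $000$, and by closure it contains $111$. Complementing all coordinates shows that $\neg K$ branches. ∎

### 4.3. The Complete Procedure

*Proof of the upper bounds in Theorem 2.* Let $\mathcal C$ be PH, PSPACE, or EXP for rank 0, 1, or 2, respectively. Each of these classes is closed under Boolean operations and polynomially bounded quantifiers.

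We prove a stronger statement for all languages of at most the given rank. Consider a family of formulas $\psi_w$ in which everything except the guards can be computed from the word $w$ in polynomial time. The guards are Boolean functions that can be evaluated in $\mathcal C$, uniformly in $w$. We claim that $\{w:\psi_w\text{ is satisfiable}\}\in\mathcal C$. The proof is by induction on the number of blocks plus the number of classes.

*Step 1: localize.* Apply Lemma 5. This uses an existential quantifier for the choices and universal quantifiers for the absence of active assignments. If no constraint remains, accept. Otherwise choose a sink $K$ of $G_\emptyset$.

*Step 2: decide $\psi_K$.* We decide the formula $\psi_K$ of Lemma 7 or 8, in the second case also with an added unit constraint.

If $K$ is not mobile, all its classes share a block $x$. By Lemma 6, we quantify universally over $x$ and apply the induction hypothesis with $x$ deleted. The rank does not increase, by Lemmas 1(4) and 8(2).

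If $K$ is mobile, then $\mathcal C\supseteq\mathrm{PSPACE}$. Expand $\psi_K$ into a propositional formula with one variable for each entry of a Skolem function, and one copy of a constraint's relation for each of its active assignments. The expansion has exponential size, and each of its bits can be computed in $\mathcal C$. There are three cases.

- If $K$ is self-dual, the expansion is a 2-CNF or a linear system, because $K$ does not have rank 3. It can be decided in polynomial space.
- If $K$ is not self-dual and $\mathcal C=\mathrm{EXP}$, the expansion is dual Horn and can be decided in exponential time.
- If $K$ is not self-dual and $\mathcal C=\mathrm{PSPACE}$, the mobile component $\neg K$ does not branch. By Lemma 8(3), the expansion consists of positive clauses, implications, and negative units. It is unsatisfiable exactly if some positive clause contains only variables from which a negative unit can be reached along implications. This can be tested in polynomial space.

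*Step 3: remove $K$.* Reject if $\psi_K$ is unsatisfiable. For self-dual $K$, continue with the other formula of Lemma 7.

Otherwise substitute the greatest solution $\sigma$. An entry of $\sigma$ is 1 exactly if $\psi_K$ is satisfiable with the corresponding unit constraint. So $\sigma$ can be evaluated in $\mathcal C$ by Step 2. To substitute it into a slot holding a variable $y$ of class $c$, make two copies of the constraint, one for each $b\in\{0,1\}$. In copy $b$, put $b$ into the slot and replace $g_{D_c}$ by $g_{D_c}\lor(\sigma_y\ne b)$.

In both cases the remaining formula has fewer classes and guards in $\mathcal C$, so the induction hypothesis applies. ∎

### 4.4. A PSPACE Subclass of DQBF

The procedure does not need the language to be fixed.

**Theorem 3.** *Let the language be part of the input, with each relation given as a clause or as a truth table. Its rank can be computed in polynomial time. For rank at most 1, satisfiability can be decided in polynomial space.*

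*Proof.* A truth table with $k$ slots has at most $4^k$ minors per part, up to the order of coordinates. The nontrivial minors of a clause are its subclauses, and those of length at most three determine the rank. So for a given $P$, the graph $G_P$ and the ranks of its mobile components can be computed in polynomial time.

Start with $P=\emptyset$ and record the rank of each mobile component. For every other component $K$, recurse on its literals with $P$ replaced by $P\cup\bigcap_{\ell\in K}D_\ell$. Each literal takes part in at most $|X|+1$ calls.

To see that this suffices, let $K'$ be a mobile component of $G_{P'}$, and let the current call contain $K'$ and have $P\subseteq P'$. By Lemma 1(3), $K'$ lies in one component $K$ of $G_P$. If $K$ is mobile, its rank is at least that of $K'$. Otherwise $\bigcap_{\ell\in K}D_\ell\subseteq\bigcap_{\ell\in K'}D_\ell\subseteq P'$, and the argument continues in the next call.

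For satisfiability, run the procedure of Section 4.3. Keep only the shapes in use, drop constraints whose relation contains all tuples, and evaluate $\sigma$ by recursive calls whenever it is needed.

Give a constraint with $k$ variable slots the weight $k$ if it is a clause and $k2^k$ otherwise. No step increases the total weight, except for adding a unit constraint. In particular, if Lemma 5 finds groups of sizes $k_i$, it creates at most $2^{k-k_i}$ constraints for group $i$, and a clause yields only one nontrivial constraint. Constraints without variables disappear at the next localization. Hence each call stores only polynomially many bits.

Let $d(m,c)$ bound the nesting depth of calls for $m$ blocks and $c$ classes, not counting the evaluation of the input guards. If the sink has $k\ge1$ classes, the calls for the remaining formula may evaluate $\sigma$ at any depth. This gives

$$d(m,c)\le O(1)+d(m,c-k)+d(m-1,k),$$

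so $d(m,c)=O((m+1)(c+1))$. The total space is polynomial. ∎

**Remark 1.** Every DQBF in CNF determines its own language. Each universal variable is a block, each existential variable is a class, and each clause is a shape. The supports of a clause are the dependency sets of its existential variables and the singletons of its universal variables.

The formulas whose own language has rank at most 1 form a PSPACE subclass that can be recognized in polynomial time. It contains all prenex QBFs in CNF and the class of [5], both of rank 0. It also contains all CNFs with at most two existential literals per clause. By Theorem 2, the language of every formula outside this subclass is EXP-hard.

## 5. Non-Prenex DQBFs

A language allows each shape to be used arbitrarily often. We now fix the entire non-prenex structure of a formula and let only its quantifier-free subformulas vary.

### 5.1. Tree Prefixes

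**Definition 6 (Tree prefix).** A *tree prefix* is a finite rooted tree whose leaves are *gaps*. Its inner nodes are binary nodes $\land,\lor$ and unary nodes $\forall x$, $\exists y(D_y)$. No variable is quantified twice. We write $V(t)$ for the set of universal variables quantified strictly above the node $t$, and require $D_y\subseteq V(t)$ at the node $t$ of $\exists y$. A *completion* fills each gap with a quantifier-free formula over the variables quantified above it.

As in [4], a completion is true if there are Skolem functions for which the formula, with its quantifiers deleted, holds for all values of the universal variables. In the *Boolean reading*, each variable is a vector of $n$ bits and the gaps are filled with circuits. In the *first-order reading*, variables range over a structure.

**Definition 7 (Tame prefixes).** Two existential variables $y,z$ are *linked* if one is quantified above the other, or if their lowest common ancestor is an $\lor$-node $t$ with $V(t)\not\subseteq D_y$ and $V(t)\not\subseteq D_z$. A tree prefix is *tame* if every nonempty set of existential variables that is connected by links has a *least* member, one whose dependency set is contained in those of all members.

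**Theorem 4.** *If a tree prefix is tame, every completion is equivalent to a first-order sentence, and satisfiability in the Boolean reading is in PH. Otherwise, some completion defines an NP-complete class of finite structures, and satisfiability in the Boolean reading is NEXP-complete.*

**Example 2.** In $\forall a\forall b\forall c\,\bigl((\exists y(a)\,\square\land\exists z(b)\,\square)\lor\exists w(a,b)\,\square\bigr)$, both $y$ and $z$ are linked to $w$, so the prefix is not tame. It becomes tame if $\forall c$ is removed or if $w$ also depends on $c$.

### 5.2. Localizing Tame Prefixes

We use induction on $\sum_y(1+|D_y|)$ and allow gaps to contain first-order formulas with parameters. The case without existential variables is trivial. Otherwise we first apply two rules exhaustively. Both preserve the measure and the links.

**(a)** Suppose that a child of a binary node contains no existential quantifier. It is then a first-order formula $\theta$. Delete this child and the node, and combine $\theta$ with every gap of the other child, using the deleted connective. This is sound by distributivity.

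**(b)** Replace $\forall x(\varphi_1\land\varphi_2)$ by $\forall x\,\varphi_1\land\forall x'\,\varphi_2[x'/x]$, as in [4]. This preserves tameness. A connected set that meets both conjuncts contains a variable outside them, so its least member does not depend on $x$ and remains least. Other connected sets are only renamed.

If the root is now $\land$, apply induction to its two children.

Next, call the subtree at a node $t$ *closed* if it contains an existential variable and all its existential variables $y$ satisfy $V(t)\subseteq D_y$. Suppose that a proper subtree is closed. Regard the variables above it as parameters. It is then a tame prefix of smaller measure, by (a) if its parent is binary. So it is equivalent to a first-order formula $\theta$. Its Skolem functions can be chosen separately for each assignment to $V(t)$, and it occurs positively. We may therefore replace it by a gap filled with $\theta$ and apply induction again.

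In the remaining case, we claim that the existential variables of every subtree whose root is not $\land$ are connected. We argue from the leaves upward.

- At an $\exists$-node, the quantified variable is linked to all variables below it.
- At a $\forall$-node, the child is not $\land$, by (b).
- At an $\lor$-node $t$, each child is a conjunction of one or more subtrees whose roots $t'$ are not $\land$ and satisfy $V(t')=V(t)$. Each of them is connected and, by (a), contains an existential variable. As it is not closed, it contains a $y$ with $V(t)\not\subseteq D_y$. All such variables on the left are linked to all such variables on the right.

Thus all existential variables are connected, and there is a least one, $y$. If $D_y=\emptyset$, move $\exists y$ to the front. Otherwise some $x\in D_y$ lies in every dependency set, and we move $\forall x$ to the front, as in Lemma 6. In both cases the moved variable becomes a parameter, and the rest is tame and has smaller measure.

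The resulting formula is built from the gap formulas in a way that depends only on the prefix. In the Boolean reading it has a bounded number of quantifier blocks, which gives membership in PH. ∎

### 5.3. Prefixes That Are Not Tame

**Lemma 9.** *A prefix that is not tame has variables $y,z$ with incomparable dependency sets such that one of the following holds.*

- **(H1)** *One of $y,z$ is above the other.*
- **(H2)** *They are linked at an $\lor$-node $t$.*
- **(H3)** *Their lowest common ancestor is an $\land$-node, and some $w$ above it has $D_y\cup D_z\subseteq D_w$.*
- **(H4)** *Their lowest common ancestor is an $\land$-node in one child of an $\lor$-node $t'$, and some $w$ in the other child has $D_y\cup D_z\subseteq D_w$ and $V(t')\not\subseteq D_w$.*

*Proof.* Take a minimal connected set $Y$ without a least member. Choose $y,z\in Y$ whose dependency sets are different and inclusion-minimal in $Y$. By minimality of $Y$, a shortest path from $y$ to $z$ in $Y$ contains all of $Y$. The set $Y\setminus\{z\}$ is connected, and its least dependency set must be $D_y$. The same holds with $y,z$ exchanged. Hence every inner vertex of the path depends on all of $D_y\cup D_z$.

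If $y,z$ are linked, we have (H1) or (H2). Otherwise let $t$ be their lowest common ancestor. Let $w$ be the first vertex of the path outside the child of $t$ that contains $y$. Either $w$ is above $t$, or it is linked to its predecessor at an $\lor$-node $t'$ at or above $t$. In the latter case, $V(t')$ is contained in none of $D_w$, $D_y$, $D_z$. So $t'\ne t$, as $y,z$ are not linked. In both cases $w$ is an inner vertex.

It remains to show that $t$ is an $\land$-node. Otherwise, say, $V(t)\subseteq D_y$. If $w$ is above $t$, then $D_z\subseteq D_w\subseteq V(t)\subseteq D_y$. If not, then $V(t')\subseteq V(t)\subseteq D_y$. Both are contradictions. ∎

To prove hardness, take a 3-CNF. Let $\beta(a,b,u)$ say that giving the value $u$ to variable $b$ satisfies clause $a$, and let it be true if $a$ names no clause. The formula is satisfiable if and only if

$$\exists f\,\exists g\,\forall a\,\forall b:\ f(a)\ne b\ \lor\ \beta(a,b,g(b)).\tag{2}$$

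This problem is NP-hard if $\beta$ is a table and NEXP-hard if $\beta$ is a circuit.

We express (2) with at most three selected gaps. All other gaps are filled with constants, so that each subtree branching off the paths to the selected gaps is neutral for its parent connective. We designate universal variables $a\in D_y\setminus D_z$ and $b\in D_z\setminus D_y$, and sometimes a third variable $c$. A selected gap is made true whenever an undesignated universal variable above it differs from a fixed value $0$. In effect, $y=f(a)$ and $z=g(b)$. We write $G_y,G_z,G_w$ for selected gaps below $y,z,w$.

**(H1)** A single gap below both variables contains $y\ne b\lor\beta(a,b,z)$.

**(H2)** If $V(t)\subseteq D_y\cup D_z$, choose $a\in V(t)\setminus D_z$ and $b\in V(t)\setminus D_y$. Put $G_y:=(y\ne b)$ and $G_z:=\beta(a,b,z)$.

Otherwise choose $c\in V(t)\setminus(D_y\cup D_z)$. Let all variables range over pairs, with second components unused except for $c=(c_1,c_2)$. Put

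$$G_y:=(a\ne c_1\lor y\ne c_2),\qquad G_z:=(b\ne c_2\lor\beta(c_1,c_2,z)).$$

In both cases $G_y\lor G_z$ expresses (2).

**(H3)** Put $G_y:=(w\ne0\lor y\ne b)$ and $G_z:=(w=0\lor\beta(a,b,z))$. The variable $w$ sees $a$ and $b$ and chooses a true disjunct of (2).

**(H4)** Choose $c\in V(t')\setminus D_w$. Put

$$G_y:=(c\ne0\lor y\ne b),\qquad G_z:=(c=0\lor\beta(a,b,z)),$$

and let $G_w$ say that exactly one of $w,c$ equals $0$. Require $(G_y\land G_z)\lor G_w$ for all $c$. If $w=0$, this says $y\ne b$. If $w\ne0$, it says $\beta(a,b,z)$. Again we obtain (2).

In the first-order reading, each selected gap gets its own relation symbol, whose table the reduction computes. Membership in NP and NEXP follows by guessing the Skolem functions. This proves Theorem 4. ∎

Hardness of (H1) goes back to [11], and several hard non-prenex patterns appear in [13]. In the regular IF prefixes studied there, an existential variable may also see existential variables above it. We use the Skolem semantics of IF logic [20]. Call such a prefix *signalling* if some $z$ sees an existential $y$ that sees a universal $a$ hidden from $z$.

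**Corollary 1.** *A regular IF tree prefix has only first-order definable completions if it is non-signalling and tame. Otherwise it has a completion that defines an NP-complete problem.*

*Proof.* Signalling prefixes are known to be hard [12, 13]. Indeed, select a gap below $z$, treat the universal variables other than $a$ as above, and let the gap force all other existential variables on its branch to $0$. It can then express $\exists f\,\exists g\,\forall a:\beta(a,f(a),g(f(a)))$, which is equivalent to (2).

Without signalling, the value of each existential variable is a function of the universal variables it sees. Take these as its dependency set and apply Theorem 4. ∎

## 6. DQBFs in Conjunctive Normal Form

### 6.1. Patterns of Dependency Sets

Theorem 2 also classifies plain CNFs by their dependency sets alone.

**Corollary 2.** *Fix a finite family $\mathcal D$ of sets of blocks, and consider DQBFs in CNF whose dependency sets come from $\mathcal D$. Their satisfiability problem is NEXP-complete if there are $D,D_1,D_2\in\mathcal D$ for which $D\cap D_1$ and $D\cap D_2$ are incomparable. Otherwise it is in PH.*

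*Proof.* By universal reduction, we may assume $X=\bigcup\mathcal D$. Take one class for each $D\in\mathcal D$, and all ternary relations on this class with the support $D$. Add one positive clause with a slot for every class and the supports $\mathcal D$.

This language is equivalent to the CNF problem. In one direction, Tseitin variables of class $D$ compute the guards on $D$. In the other, they collect the literals of class $D$ in a clause, and universal literals become guards.

A component of $G_P$ consists of all literals of the classes in one $P$-part of $\mathcal D$, and it has rank 3 if it is mobile. Given incomparable intersections, choose $a\in(D\cap D_1)\setminus D_2$ and $b\in(D\cap D_2)\setminus D_1$. Then $P=X\setminus\{a,b\}$ gives a mobile component.

Otherwise, intersecting outside $P$ is a transitive relation on $\mathcal D$. The sets of one part then intersect a fixed member in a chain, whose least element contains a block outside $P$. So no component is mobile. ∎

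### 6.2. Three Existential Variables

The pattern $\{a,b\},\{b,c\},\{c,a\}$ is hard by Corollary 2. We show that one existential variable per set suffices if each also gets a few private dependencies.

**Theorem 5.** *Satisfiability of DQBFs in CNF with three existential variables is NEXP-complete.*

By [6], three is optimal unless PSPACE = NEXP.

*Proof.* We reduce from a DQBF $\psi$ in CNF with a universal vector $v\in\{0,1\}^n$ and existential variables $z_j(D_j)$, where $D_j\subseteq\{1,\dots,n\}$. By the Tseitin transformation, we may assume that each clause has exactly three existential literals, repetitions allowed.

Use universal $n$-bit vectors $a,b,c$, short universal vectors $p_1,p_2,p_3$, and the existential variables $y_1(a,b,p_1)$, $y_2(b,c,p_2)$, $y_3(c,a,p_3)$. Universal literals in a clause can select the value of $p_i$. So the three variables provide polynomially many predicates on $(a,b)$, $(b,c)$, and $(c,a)$, which we mark by superscripts 1, 2, 3. A clause may contain one predicate of each kind and any literals of $a,b,c$. An equation between two bits in a premise costs two clauses.

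Let $J$ range over the sets $D_j$ and $\{1,\dots,n\}$, and omit the index $J$ in the last case. Let $\ell$ range over the existential literals of $\psi$, and let $0\le k\le n$. The predicates have the following intended meanings.

- $E^i_{J,k}$: the two arguments agree on $J\cap\{1,\dots,k\}$.
- $F^1_{\ell,k}(a,b)$ and $F^3_{\ell,k}(c,a)$: the literal $\ell$ is false at $a$, and the arguments agree on their first $k$ bits.
- $F^2_\ell(b,c)$: the literal $\ell$ is false at $c$.

We omit the arguments, which the superscripts determine, and impose these conditions.

1. $E^i_{J,0}$ holds. For $k\ge1$, $E^2_{J,k-1}\land E^3_{J,k-1}\Rightarrow E^1_{J,k}$, with the extra premise $a_k=b_k$ if $k\in J$. The two cyclic shifts of this condition hold as well.
2. $F^1_{\ell,0}\Leftrightarrow F^3_{\ell,0}$, and $E^3_n\Rightarrow(F^1_{\ell,0}\Leftrightarrow F^2_\ell)$.
3. For $k\ge1$, $F^1_{\ell,k-1}\land E^2_{k-1}\land a_k=c_k\Rightarrow F^3_{\ell,k}$ and $F^3_{\ell,k-1}\land E^2_{k-1}\land a_k=b_k\Rightarrow F^1_{\ell,k}$.
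4. $E^3_{D_j,n}\Rightarrow F^1_{z_j,0}\lor F^2_{\neg z_j}$ for every $j$.
5. $\neg F^1_{\ell_1,0}\lor\neg F^2_{\ell_2}\lor\neg F^3_{\ell_3,n}\lor U(a)$ for every clause $\ell_1\lor\ell_2\lor\ell_3\lor U(v)$ of $\psi$, where $U$ is its universal part.

If $\psi$ has a solution, the intended meanings satisfy all conditions.

Conversely, take any solution of the new formula. By induction on $k$, condition 1 makes each $E^i_{J,k}$ true wherever its intended meaning holds. In the inductive step, choose the third vector equal to one of the two arguments. By condition 2, there is a function $F_\ell$ with $F^1_{\ell,0}(a,b)=F^3_{\ell,0}(c,a)=F_\ell(a)$ and $F^2_\ell(b,c)=F_\ell(c)$. By condition 3, $F_\ell(v)$ implies $F^3_{\ell,n}(v,v)$.

Condition 4 gives $F_{z_j}(a)\lor F_{\neg z_j}(c)$ whenever $a,c$ agree on $D_j$. So for each assignment to $D_j$, at least one of $F_{z_j}$ and $F_{\neg z_j}$ is true on all its extensions. Set $z_j=0$ if the first one is, and $z_j=1$ otherwise. Then $F_\ell(v)$ holds whenever $\ell$ is false at $v$. Condition 5 at $a=b=c=v$ shows that every clause of $\psi$ is satisfied. ∎

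## 7. Conclusions

We classified all finite constraint languages for DQBF and all non-prenex quantifier prefixes. For languages, the mobile components of an implication graph decide between PH, PSPACE, EXP, and NEXP. For tree prefixes, quantifier localization reaches a first-order formula unless one of four hard patterns is present. In both settings, the polynomial-time translations into QBF that we obtain are the only possible cases, unless PSPACE = EXP.

Two refinements remain open. One is the exact level of PH for languages of rank 0. The other is a classification with a bounded number of variables per class and with guards restricted to clauses, of which Theorem 5 settles one case. On the practical side, it would be interesting to compute the rank of benchmark formulas and to add the elimination of monotone sinks to a solver.
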